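\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Arg}{Arg}

\title{On the eigenvalues of Aharonov-Bohm operators with a moving pole: short proofs by the Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short and self-contained proofs of the theorems of Bonnaillie-No\"el, Noris, Nys and Terracini on the Dirichlet eigenvalues of an Aharonov-Bohm operator with a moving pole. The magnetic Hardy inequality controls the cost of moving the pole, for every function of finite energy. One application of the min-max principle then gives continuity up to the boundary, with an explicit modulus. One test function shows that the variation of a simple eigenvalue is bounded by the mean square of the eigenfunction near the pole. For half-integer circulation and $k$ nodal lines, this yields the optimal exponent $k$ in place of the original $(k+1)/2$. No regularity theory, nodal analysis, monotonicity formula or blow-up is used.
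\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded, simply connected open subset of the plane, with no assumption on its boundary, and fix $\alpha\in(0,1)$. To a pole $a=(a_1,a_2)\in\Omega$ we attach the Aharonov-Bohm potential and operator
\[
A_a(x)=\alpha\,\frac{(-(x_2-a_2),\,x_1-a_1)}{|x-a|^2},\qquad H_a=(i\nabla+A_a)^2,
\]
with Dirichlet conditions on $\partial\Omega$. Adding a gradient $\nabla\chi$ to $A_a$, with $\chi\in C^\infty(\overline\Omega)$ real, only multiplies the eigenfunctions by $e^{i\chi}$, so we omit this term. We write $\lambda_1^a\le\lambda_2^a\le\dots$ for the eigenvalues of $H_a$, repeated according to multiplicity, and $\varphi_j^a$ for corresponding $L^2$-orthonormal eigenfunctions. The eigenvalues of the Dirichlet Laplacian in $\Omega$ are denoted by $\lambda_j$.

The maps $a\mapsto\lambda_j^a$ are of interest because, for $\alpha=1/2$, their critical points are related to spectral minimal partitions \cite{NT}. Their basic properties were established by Bonnaillie-No\"el, Noris, Nys and Terracini \cite{BNNT}: continuity up to the boundary, smoothness of simple eigenvalues, and a rate of convergence governed by the nodal lines. Our purpose is to obtain all three by an elementary argument. We begin with continuity.

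\begin{theorem}\label{thm:continuity}
Set $\lambda_j^b=\lambda_j$ for $b\in\partial\Omega$. There is a constant $C$, depending only on $\alpha$ and $\diam\Omega$, such that
\begin{equation}\label{eq:modulus}
\bigl|(\lambda_j^a)^{-1/2}-(\lambda_j^b)^{-1/2}\bigr|\le\frac{C}{\bigl|\log|a-b|\bigr|}
\end{equation}
for all $j\ge1$ and all $a,b\in\overline\Omega$ with $0<|a-b|<1$. In particular, $a\mapsto\lambda_j^a$ is continuous on $\overline\Omega$, and $\lambda_j^a\to\lambda_j$ as $a\to\partial\Omega$.
\end{theorem}

Since the extended map is constant on $\partial\Omega$, we also recover \cite[Corollary 1.2]{BNNT}.

\begin{corollary}
For each $j$, the map $a\mapsto\lambda_j^a$ attains a global maximum or a global minimum inside $\Omega$.
\end{corollary}

The last sentence of Theorem~\ref{thm:continuity} is \cite[Theorem 1.1]{BNNT}. L\'ena \cite{Lena} proved continuity independently, and also for several colliding poles, which we do not consider. The proof in \cite{BNNT} treats interior and boundary points separately. In each case the upper bound comes from test functions built from bounded eigenfunctions, and the lower bound from a weak limit in the equation. We use the same test functions, namely a logarithmic cut-off times a phase. Our observation is that the Hardy inequality of Laptev and Weidl \cite{LW} controls all the resulting errors, for arbitrary functions of finite energy and uniformly for poles in $\overline\Omega$. The two poles can therefore be exchanged, and one estimate settles all four cases. Hardy inequalities and cut-offs were combined in a similar way by Davies \cite{Davies} for perturbations of the domain.

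The second result contains \cite[Theorem 1.3]{BNNT}, where $C^\infty$ regularity is proved. Analyticity is due to L\'ena \cite{Lena}.

\begin{theorem}\label{thm:analytic}
If $b\in\Omega$ and $\lambda_j^b$ is simple, then $a\mapsto\lambda_j^a$ is real analytic near $b$.
\end{theorem}

Here we claim no new idea. For completeness we include a short proof, by the change of variables of \cite{BNNT} and analytic perturbation theory \cite{KatoBook}.

We turn to the rate of convergence. For $\alpha=1/2$, an odd number $k$ of nodal lines of the eigenfunction end at the pole \cite{HHOO,NT}, and this is recorded by the following notion.

\begin{definition}\label{def:order}
Let $\alpha=1/2$, $b\in\Omega$ and $k$ odd, and identify $\R^2$ with $\C$. The eigenfunction $\varphi_j^b$ has a zero of order $k/2$ at $b$ if $y\mapsto\varphi_j^b(b+y^2)$, up to a factor of modulus one, is of class $C^k$ near $y=0$ and vanishes there to order exactly $k$.
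\end{definition}

\begin{theorem}\label{thm:half}
Let $\alpha=1/2$ and $b\in\Omega$. Assume that $\lambda_j^b$ is simple and that $\varphi_j^b$ has a zero of order $k/2$ at $b$, with $k$ odd. Then, for $a$ near $b$ and with $C$ independent of $a$,
\[
|\lambda_j^a-\lambda_j^b|\le C|a-b|^k\le C|a-b|^{(k+1)/2}.
\]
Hence the terms of degrees $1,\dots,k-1$ in the Taylor series of $\lambda_j^a$ at $b$ vanish.
\end{theorem}

The exponent $(k+1)/2$, for $k\ge3$, is \cite[Theorem 1.6]{BNNT}. We deduce Theorem~\ref{thm:half} from an inequality which holds for every circulation, and at boundary points as well. Here $B_r(b)$ is the open disk with center $b$ and radius $r$.

\begin{theorem}\label{thm:rate}
Let $\alpha\in(0,1)$ and $b\in\overline\Omega$, and assume that $\lambda_j^b$ is simple. If $b\in\partial\Omega$, let $\varphi_j^b$ stand for the normalized eigenfunction of the Laplacian. There exist $C,r_0>0$ such that, whenever $a\in\overline\Omega$ and $0<r=|a-b|<r_0$,
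\begin{equation}\label{eq:rate}
|\lambda_j^a-\lambda_j^b|\le\frac{C}{r^2}\int_{\Omega\cap B_{3r}(b)}|\varphi_j^b|^2\,dx.
\end{equation}
\end{theorem}

In \cite{BNNT}, an approximate eigenfunction is constructed for $a$ on a nodal line, by solving a boundary value problem in a small disk. Local inversion gives the exponent $k/2$ along the nodal lines, and a study of the Taylor polynomials gives $(k+1)/2$ in all directions. Abatangelo and Felli \cite{AF1,AF2} found the exponent $k$, showed that it is optimal, and identified the leading term, by means of an Almgren monotonicity formula and a blow-up analysis. Such methods also apply to other circulations \cite{AFNN2} and to poles near the boundary \cite{NNT,AFNN1}.

The approach closest to ours is that of Felli, Noris, Ognibene and Siclari \cite{FNOS}, extended to all circulations in \cite{FNS} and put in abstract form in \cite{BORS}. There the problem is moved to a cracked domain with jump conditions. The eigenvalue variation is then expressed through the minimum of an auxiliary functional, whose size is found by blow-up. These works determine the leading coefficient, which we do not. For the upper bound, we show that no cracks or auxiliary problems are needed: it is enough to cut off $\varphi_j^b$ at distance $|a-b|$ from the pole. The concluding spectral step is a version for quadratic forms of the classical argument of Temple \cite{Temple} and Kato \cite{Kato}, by which the error in an isolated eigenvalue is quadratic in the residual. We prove it in place.

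Section~\ref{sec:prelim} presents the two tools, the Hardy inequality and the change of gauge. Theorem~\ref{thm:continuity} is proved in Section~\ref{sec:continuity}, Theorem~\ref{thm:analytic} in Section~\ref{sec:analytic}, and Theorems~\ref{thm:half} and~\ref{thm:rate} in Section~\ref{sec:rate}. The estimates of Section~\ref{sec:rate} do not depend on Section~\ref{sec:analytic}.

\section{Preliminaries}\label{sec:prelim}

We denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the norm and scalar product of $L^2(\Omega)$. From now on the pole may be any point $a\in\overline\Omega$. We put $D_a=\nabla-iA_a$, so that $H_a=-D_a\cdot D_a$. The form domain $H^1_{A_a}(\Omega)$ is the completion of $C_0^\infty(\Omega\setminus\{a\})$ for the norm $\|D_au\|$.

\begin{lemma}[\cite{LW}]\label{lem:hardy}
Let $\kappa=1/\min(\alpha,1-\alpha)$. For every $a\in\overline\Omega$ and $u\in H^1_{A_a}(\Omega)$,
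\begin{equation}\label{eq:hardy}
\Bigl\|\frac{u}{|x-a|}\Bigr\|\le\kappa\|D_au\|.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to take $u\in C_0^\infty(\Omega\setminus\{a\})$, extended by zero. In polar coordinates $(\rho,\theta)$ about $a$ we have $|D_au|\ge\rho^{-1}|(\partial_\theta-i\alpha)u|$. Since $|n-\alpha|\ge1/\kappa$ for all $n\in\Z$, Parseval's identity gives
\[
\int_0^{2\pi}|(\partial_\theta-i\alpha)u|^2\,d\theta\ge\kappa^{-2}\int_0^{2\pi}|u|^2\,d\theta .
\]
We divide by $\rho^2$ and integrate against $\rho\,d\rho$.
\end{proof}

It follows that $\|\nabla u\|\le(1+\alpha\kappa)\|D_au\|$. Thus $H^1_{A_a}(\Omega)$ embeds in $H^1_0(\Omega)$, and compactly in $L^2(\Omega)$. The spectral theorem provides the eigenvalues $\lambda_j^a$ and an orthonormal basis $(\varphi_j^a)$ of eigenfunctions, and the min-max principle reads
\begin{equation}\label{eq:minmax}
s_j^a:=(\lambda_j^a)^{-1/2}=\max_{\substack{W\subset H^1_{A_a}(\Omega)\\ \dim W=j}}\ \min_{u\in W\setminus\{0\}}\frac{\|u\|}{\|D_au\|}.
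\end{equation}
By \eqref{eq:hardy}, $s_j^a\le\kappa\diam\Omega$.

If $a\in\partial\Omega$, then $\arg(x-a)$ has a smooth branch $\theta_a$ on the simply connected set $\Omega$. Multiplication by $e^{i\alpha\theta_a}$ preserves $C_0^\infty(\Omega)$, and $D_a(e^{i\alpha\theta_a}u)=e^{i\alpha\theta_a}\nabla u$. So $\lambda_j^a=\lambda_j$, and the eigenfunctions are those of the Laplacian times a phase. This agrees with the conventions of Theorems~\ref{thm:continuity} and~\ref{thm:rate}, and boundary poles will need no further attention.

Now let $a\ne b$ in $\overline\Omega$. Outside the segment $[a,b]$, the complex number $(x-a)/(x-b)$ does not lie in $(-\infty,0]$. With $\Arg$ the principal argument, the function
\[
U(x)=\exp\Bigl(i\alpha\Arg\frac{x-a}{x-b}\Bigr)
\]
is therefore smooth there, with $|U|=1$ and $\nabla U=i(A_a-A_b)U$. Consequently
\begin{equation}\label{eq:gauge}
D_a(Uu)=UD_bu,\qquad H_a(Uu)=UH_bu\qquad\text{outside }[a,b].
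\end{equation}

\begin{lemma}\label{lem:transplant}
Let $\eta\in C^\infty(\R^2,[0,1])$ vanish in a neighborhood of $[a,b]$. If $u\in H^1_{A_b}(\Omega)$, then $\eta Uu\in H^1_{A_a}(\Omega)$ and
\[
D_a(\eta Uu)=UD_b(\eta u)=U(\eta D_bu+u\nabla\eta).
\]
\end{lemma}

\begin{proof}
For $u\in C_0^\infty(\Omega\setminus\{b\})$ we have $\eta Uu\in C_0^\infty(\Omega\setminus\{a\})$, and the formula follows from \eqref{eq:gauge}. Since $\nabla\eta$ is bounded on $\Omega$, we conclude by density.
\end{proof}

\section{Continuity of the eigenvalues on the closure of the domain}\label{sec:continuity}

\begin{proof}[Proof of Theorem~\ref{thm:continuity}]
Let $r=|a-b|\in(0,1)$. Fix a smooth $h:\R\to[0,1]$ with $h=1$ on $(-\infty,1/3]$, $h=0$ on $[2/3,\infty)$ and $|h'|\le4$, and set
\[
\eta(x)=h\Bigl(\frac{\log|x-b|}{\log r}\Bigr),\qquad\eta(b)=0.
\]
Then $\eta=0$ on $B_{r^{2/3}}(b)\supset[a,b]$, and $\eta=1$ outside $B_{r^{1/3}}(b)$. In particular $1-\eta\le r^{1/3}/|x-b|$. As $r^{1/3}|\log r|\le4$, both $1-\eta$ and $|\nabla\eta|$ are at most $4/(|\log r|\,|x-b|)$. With $\varepsilon=4\kappa/|\log r|$, Lemmas~\ref{lem:hardy} and~\ref{lem:transplant} give, for every $u\in H^1_{A_b}(\Omega)$,
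\[
\|D_a(\eta Uu)\|\le(1+\varepsilon)\|D_bu\|,\qquad\|\eta Uu\|\ge\|u\|-\varepsilon\|D_bu\|.
\]
On $W=\operatorname{span}\{\varphi_1^b,\dots,\varphi_j^b\}$ we have $\|u\|\ge s_j^b\|D_bu\|$. If $s_j^b>\varepsilon$, the space $\eta UW$ therefore has dimension $j$, and \eqref{eq:minmax} yields
\[
s_j^a\ge\frac{s_j^b-\varepsilon}{1+\varepsilon}.
\]
This inequality is trivial if $s_j^b\le\varepsilon$. In either case
\[
s_j^b-s_j^a\le\varepsilon(1+s_j^a)\le\varepsilon(1+\kappa\diam\Omega).
\]
Exchanging $a$ and $b$, we obtain \eqref{eq:modulus}. Since $s_j^a>0$, the map $a\mapsto\lambda_j^a=(s_j^a)^{-2}$ is continuous on the compact set $\overline\Omega$, and it equals $\lambda_j$ on $\partial\Omega$.
\end{proof}

\section{Analyticity of the simple eigenvalues}\label{sec:analytic}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Take a real $\xi\in C_0^\infty(\Omega)$ equal to $1$ on a disk $B$ centered at $b$. For small $t\in\R^2$, the map $\Phi_t(x)=x+\xi(x)t$ is a diffeomorphism of $\Omega$ sending $b$ to $a=b+t$. For $u\in C_0^\infty(\Omega\setminus\{a\})$ and $v=u\circ\Phi_t$, the chain rule gives
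\[
\|D_au\|^2=\int_\Omega|M_tD_bv+iE_tv|^2J_t\,dx,\qquad\|u\|^2=\int_\Omega|v|^2J_t\,dx,
\]
where $J_t=1+t\cdot\nabla\xi$, $M_t$ is the inverse transpose of $\Phi_t'$, and
\[
E_t(x)=M_t(x)A_b(x)-A_b\bigl(x+(\xi(x)-1)t\bigr).
\]
On $B$ we have $J_t=1$, $M_t=I$ and $E_t=0$. Outside $B$ these coefficients are rational in $t$, with denominators bounded away from zero uniformly in $x$ and in small $t\in\C^2$. Hence they are analytic functions of $t$ with values in $L^\infty(\Omega)$.

The two integrals above are thus represented on the fixed Hilbert space $V=H^1_{A_b}(\Omega)$ by bounded self-adjoint operators $S_t$ and $K_t$, analytic in $t$, with $S_0=I$ and $K_t$ compact. For small $t$, the operator $S_t$ is positive and invertible. So $u\mapsto v$ extends to an isomorphism of $H^1_{A_a}(\Omega)$ onto $V$, and the eigenvalue equation becomes $S_tv=\lambda K_tv$. The nonzero spectrum of $G_t=S_t^{-1}K_t$ therefore consists of the numbers $1/\lambda_m^a$.

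Let $\Gamma$ be a small circle about the simple eigenvalue $1/\lambda_j^b$ of the self-adjoint operator $G_0$, separating it from the rest of the spectrum. For small $t$, the Riesz projection
\[
P_t=\frac1{2\pi i}\oint_\Gamma(z-G_t)^{-1}\,dz
\]
is analytic in $t$, and it has rank one because $\|P_t-P_0\|<1$. By Theorem~\ref{thm:continuity}, $1/\lambda_j^a$ lies inside $\Gamma$, so it is the eigenvalue of $G_t$ on the range of $P_t$. Hence
\[
\lambda_j^a=\frac{(P_t\varphi_j^b,\varphi_j^b)_V}{(G_tP_t\varphi_j^b,\varphi_j^b)_V},
\]
which is analytic near $t=0$.
\end{proof}

\section{Rate of convergence at a zero of the eigenfunction}\label{sec:rate}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We write $\lambda=\lambda_j^b$, $\varphi=\varphi_j^b$ and
\[
\delta=r^{-1}\|\varphi\|_{L^2(\Omega\cap B_{3r}(b))},\qquad Q(u,v)=\langle D_au,D_av\rangle-\lambda\langle u,v\rangle.
\]
The constants below do not depend on $a$. Choose $\eta\in C^\infty(\R^2,[0,1])$ with $\eta=0$ on $B_{2r}(b)$, $\eta=1$ outside $B_{3r}(b)$ and $r|\nabla\eta|+r^2|\Delta\eta|\le C$. By Lemma~\ref{lem:transplant},
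\[
w=\eta U\varphi\in H^1_{A_a}(\Omega),
\]
and $\|w\|^2\ge1/2$ for small $r$.

\medskip
{\bf Step 1:} $w$ is an approximate eigenfunction. We claim that
\begin{equation}\label{eq:residual}
|Q(w,w)|\le C\delta^2,\qquad|Q(w,v)|\le C\delta\|D_av\|\quad\text{for all }v\in H^1_{A_a}(\Omega).
\end{equation}
For the first bound we use the pointwise localization identity
\[
|D_b(\eta\varphi)|^2=\operatorname{Re}\bigl(D_b\varphi\cdot\overline{D_b(\eta^2\varphi)}\bigr)+|\nabla\eta|^2|\varphi|^2.
\]
We integrate it and test the equation of $\varphi$ with $\eta^2\varphi$. Since $|D_aw|=|D_b(\eta\varphi)|$, the result is $Q(w,w)=\|\varphi\nabla\eta\|^2\le C\delta^2$.

For the second bound we may assume $v\in C_0^\infty(\Omega\setminus\{a\})$. We test the equation of $\varphi$ with $\eta\overline Uv\in C_0^\infty(\Omega\setminus[a,b])$. By \eqref{eq:gauge}, this gives $\langle U\varphi,(H_a-\lambda)(\eta v)\rangle=0$. Since $H_a(\eta v)=\eta H_av-2\nabla\eta\cdot D_av-v\Delta\eta$, we find
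\[
Q(w,v)=\langle w,(H_a-\lambda)v\rangle=\langle U\varphi,\,2\nabla\eta\cdot D_av+v\Delta\eta\rangle.
\]
The derivatives of $\eta$ vanish outside $B_{3r}(b)$, and in this disk $|x-a|\le4r$. Therefore
\[
|Q(w,v)|\le C\delta\Bigl(\|D_av\|+\Bigl\|\frac v{|x-a|}\Bigr\|\Bigr),
\]
and \eqref{eq:hardy} completes the proof of \eqref{eq:residual}.

\medskip
{\bf Step 2:} the error in the eigenvalue is quadratic. Expand $w=\sum_mc_m\varphi_m^a$ and put $d_m=\lambda_m^a-\lambda$. The function $v=\sum_m(d_m/\lambda_m^a)c_m\varphi_m^a$ belongs to $H^1_{A_a}(\Omega)$, and
\[
Q(w,v)=\|D_av\|^2=\sum_m\frac{d_m^2}{\lambda_m^a}|c_m|^2.
\]
Thus \eqref{eq:residual} implies
\begin{equation}\label{eq:sums}
\Bigl|\sum_md_m|c_m|^2\Bigr|\le C\delta^2,\qquad\sum_m\frac{d_m^2}{\lambda_m^a}|c_m|^2\le C\delta^2.
\end{equation}
Since $\lambda$ is simple, Theorem~\ref{thm:continuity} shows that, as $r\to0$, we have $\lambda_j^a\to\lambda$, while $\lambda_{j+1}^a$ and (if $j>1$) $\lambda_{j-1}^a$ stay away from $\lambda$. The eigenvalues being ordered, there is $\gamma>0$ such that, for small $r$ and all $m\ne j$,
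\[
|d_m|\ge|d_j|,\qquad\frac{|d_m|}{\lambda_m^a}=\Bigl|1-\frac\lambda{\lambda_m^a}\Bigr|\ge\gamma.
\]
The second bound in \eqref{eq:sums} now gives $\sum_{m\ne j}|d_m||c_m|^2\le C\delta^2/\gamma$. Together with the first, it yields
\[
\frac{|d_j|}2\le\sum_m|d_m||c_m|^2\le\Bigl|\sum_md_m|c_m|^2\Bigr|+2\sum_{m\ne j}|d_m||c_m|^2\le C\delta^2,
\]
which is \eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
By Definition~\ref{def:order} and Taylor's formula, $|\varphi_j^b(b+y^2)|\le C|y|^k$ for small $y$. This means that $|\varphi_j^b(x)|\le C|x-b|^{k/2}$ near $b$, so the right-hand side of \eqref{eq:rate} is at most $Cr^k$. Moreover, $r^k\le r^{(k+1)/2}$ for $r\le1$. The Taylor series exists by Theorem~\ref{thm:analytic}, and the bound forces its terms of degrees $1,\dots,k-1$ to vanish.
\end{proof}

\end{document}
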